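# On the Minkowski content and the mean densities of arbitrary random closed sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean density of a lower-dimensional random closed set is often approximated through the volume of a small enlargement of the set. The known justifications of this procedure assume rectifiability, and here we remove that assumption. We prove a sharp lower bound, valid at every radius, for the volume of the enlargement of a set carrying a measure with bounded density ratios. It implies that the Hausdorff measure of every subset of $\mathbb R^d$ is at most its lower Minkowski content, with constant one. By studying the case of equality, we characterize all random closed sets with locally finite expected measure for which the approximation converges to that measure. Unless the measure vanishes, their dimension must be an integer, but they may be purely unrectifiable.

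*Keywords:* Hausdorff measure; heat equation; mean densities; Minkowski content; stochastic geometry

## 1. Introduction

Fibers, interfaces and cracks are usually described as random closed sets whose dimension $\alpha$ is smaller than the dimension $d$ of the ambient space. The first-order behavior of such a set $\Theta$ is given by the expected measure

$$\mathbb E[\mu_\Theta](A):=\mathbb E[\mathcal H^\alpha(\Theta\cap A)],$$

whose density, when it exists, is the *mean density* of $\Theta$. Hausdorff measure is hard to observe. Ambrosio, Capasso and Villa [1] therefore proposed to use instead the measures

$$\mu^{\oplus r}(A):=\int_A\frac{\mathbb P(x\in\Theta_{\oplus r})}{b_{d-\alpha}r^{d-\alpha}}\,\mathrm dx,\tag{1}$$

where $\Theta_{\oplus r}$ is the closed $r$-neighborhood of $\Theta$ and $b_s$ is the volume of the $s$-dimensional unit ball. They showed that $\mu^{\oplus r}\to\mathbb E[\mu_\Theta]$ if $\Theta$ is rectifiable and satisfies a lower density condition. Pointwise versions for germ-grain models, and the resulting estimators, were studied in [4, 18].

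These results rest on the equality between Minkowski content and Hausdorff measure for suitable rectifiable sets, due to Kneser [13], Federer ([8], 3.2.39) and Ambrosio, Fusco and Pallara ([2], Theorem 2.104); see [9] for a recent anisotropic extension. Even the inequality

$$\mathcal H^\alpha(S)\le\liminf_{r\downarrow0}\frac{\nu^d(S_{\oplus r})}{b_{d-\alpha}r^{d-\alpha}},\tag{2}$$

where $\nu^d$ is Lebesgue measure, is classically obtained only for rectifiable sets ([2], Proposition 2.101). The argument uses projections onto $\alpha$-planes, and almost all projections of a purely unrectifiable set of finite measure are null. For general sets, a covering argument (see [15], Chapter 5) gives (2) up to the factor $2^\alpha b_\alpha b_{d-\alpha}/b_d$.

Two questions thus arise. Can the approximation (1) underestimate the expected measure? For exactly which random sets does it converge to it? The aim of this paper is to answer both.

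Our main result is an inequality of isoperimetric type. If a measure $\mu$ gives mass at most $b_\alpha\rho^\alpha$ to every ball of radius $\rho$, then

$$\nu^d(E_{\oplus r})\ge b_{d-\alpha}\,r^{d-\alpha}\mu(E)\qquad\text{for every Borel set }E\text{ and every }r>0.$$

It follows that (2) holds for *every* set $S\subset\mathbb R^d$ and every real $\alpha\in(0,d)$, so the answer to the first question is negative. To our knowledge, both inequalities are new. They come from an exact formula for the volume of the enlargement, which also identifies the sets that are close to equality. This answers the second question: convergence holds if and only if the points where $\Theta$ does not look like a plane at scale $r$ have a negligible $r$-enlargement.

The proof composes a solution of the heat equation with the profile of the extremal case. This idea is familiar from the semigroup approach to Gaussian isoperimetry of Bakry and Ledoux [3]. Here it is combined with a gradient estimate of Hamilton's type [11] and with the entropy of Colding and Minicozzi [5]. Comparisons with enlargements of planes were obtained, under quite different hypotheses, by Gromov [10] for fibers of continuous maps and by Klartag [12] for complex-analytic sets.

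The results are stated and proved in Section 3. Section 4 contains examples, including a purely unrectifiable set for which the approximation is valid.

## 2. Preliminaries and notation

Throughout, $\alpha\in(0,d)$ is a real number, $k:=d-\alpha$, and $b_s:=\pi^{s/2}/\Gamma(1+s/2)$. The Hausdorff measure $\mathcal H^\alpha$ is built from the gauge $b_\alpha(\operatorname{diam}/2)^\alpha$. Allowing only coverings by balls gives the spherical measure $\mathcal S^\alpha\ge\mathcal H^\alpha$. These are the normalizations of [8]; see also [17] for noninteger $\alpha$.

We write $B_\rho(x)$ for a closed ball, $B_\rho:=B_\rho(0)$, $E_{\oplus r}:=\{x:\operatorname{dist}(x,E)\le r\}$, and

$$M_r(E;A):=\frac{\nu^d(E_{\oplus r}\cap A)}{b_kr^k},\qquad M_r(E):=M_r(E;\mathbb R^d).$$

By Fubini's theorem, $\mu^{\oplus r}(A)=\mathbb E[M_r(\Theta;A)]$. The total mass of a measure $\mu$ is $\|\mu\|$, its restriction to $E$ is $\mu|_E$, and $\mu_S:=\mathcal H^\alpha|_S$. The *blow-up* of $\mu$ at $x$ and at scale $r$ is $\mu_{x,r}(A):=r^{-\alpha}\mu(x+rA)$.

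**Definition 1 (Entropy; cf. [5]).** *For a Radon measure $\mu$ on $\mathbb R^d$, let*

$$q_\mu(t,y):=(2\pi t)^{-\alpha/2}\int e^{-|x-y|^2/(2t)}\,\mu(\mathrm dx),\qquad\Lambda(\mu):=\sup_{t>0,\ y\in\mathbb R^d}q_\mu(t,y).$$

*We denote by $\mathcal A$ the class of Radon measures with $\Lambda(\mu)\le1$.*

The integral above equals $\int_0^\infty\mu(B_{\sqrt{2ts}}(y))e^{-s}\,\mathrm ds$. Therefore

$$\mu(B_\rho(y))\le\theta\, b_\alpha\rho^\alpha\quad\forall y,\rho\qquad\Longrightarrow\qquad\Lambda(\mu)\le\theta.\tag{3}$$

Conversely, taking $t=\rho^2$ shows that $\mu(B_\rho(y))\le e^{1/2}(2\pi)^{\alpha/2}\rho^\alpha$ for $\mu\in\mathcal A$. Hence $\mathcal A$ is compact for weak-\* convergence, and if $\mu_j\to\mu$ in $\mathcal A$, then $q_{\mu_j}\to q_\mu$ and $\nabla_yq_{\mu_j}\to\nabla_yq_\mu$ locally uniformly. The class $\mathcal A$ is stable under restrictions and blow-ups. If $H$ is an affine $\alpha$-plane, then $q_{\mu_H}(t,y)=e^{-\operatorname{dist}(y,H)^2/(2t)}$.

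Fix functions $\varphi_i\in C_c(\mathbb R^d)$ such that

$$\mathsf d(\mu,\mu'):=\sum_{i\ge1}2^{-i}\min\Big\{1,\Big|\int\varphi_i\,\mathrm d\mu-\int\varphi_i\,\mathrm d\mu'\Big|\Big\}$$

metrizes the weak-\* convergence of nonnegative Radon measures.

**Definition 2 (Nonflat points).** *If $\alpha$ is an integer, let*

$$\beta_\mu(x,r):=\min\{\mathsf d(\mu_{x,r},\mu_V):V\text{ a linear subspace of dimension }\alpha\}.$$

*Otherwise let $\beta_\mu:=1$. For a closed set $S$ such that $\mu_S$ is Radon, and for $\varepsilon\in(0,1)$, put*

$$S^{\varepsilon,r}:=\{x\in S:\beta_{\mu_S}(x,r)\ge\varepsilon\}.$$

The function $\beta_\mu(x,r)$ is jointly continuous in $(\mu,x)$, so $S^{\varepsilon,r}$ is closed. If $S$ is countably $\mathcal H^\alpha$-rectifiable, the existence of approximate tangent spaces ([2], Theorem 2.83) gives

$$\lim_{r\downarrow0}\beta_{\mu_S}(x,r)=0\qquad\text{for }\mu_S\text{-a.e. }x.\tag{4}$$

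Random closed sets are understood with respect to the hit-or-miss topology. For compact $K$, the map $F\mapsto\mathcal H^\alpha(F\cap K)$ is Borel, since the Hausdorff premeasures computed with finite open coverings are upper semicontinuous in $F$. Thus $\mu_\Theta$ is a random Radon measure whenever it is locally finite a.s. Moreover, the triples $(F,\mu,y)$ such that $\beta_\mu(x,r)\ge\varepsilon$ for some $x\in F\cap B_r(y)$ form a closed set. This gives all the measurability needed below.

We say that $\Theta$ satisfies the *density condition* if, for every compact $W$, there is an integrable random variable $Y>0$ with the following property. Almost surely, some probability measure $\eta\ll\mathcal H^\alpha$ satisfies

$$\eta(B_\rho(x))\ge\rho^\alpha/Y\qquad\forall x\in\Theta\cap W_{\oplus1},\ \forall\rho\in(0,1).\tag{5}$$

For comparison, we quote the main theorem of [1]. It will not be used in our proofs.

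**Theorem 3 ([1], Theorem 4).** *Let $\alpha$ be an integer. Suppose that $\Theta$ is a.s. countably $\mathcal H^\alpha$-rectifiable, that $\mathbb E[\mu_\Theta]$ is Radon, and that the density condition holds. Then $\mu^{\oplus r}(A)\to\mathbb E[\mu_\Theta](A)$ for every bounded Borel set $A$ with $\mathbb E[\mu_\Theta](\partial A)=0$.*

## 3. Approximation of mean densities without rectifiability

We first state the deterministic inequalities, and then their consequence for random sets.

**Theorem 4 (Main result).** *Let $0<\alpha<d$.*

(i) *If $\mu$ is a Radon measure with $0<\Lambda(\mu)<\infty$, then for every Borel set $E$ and every $r>0$,*

$$\nu^d(E_{\oplus r})\ge b_{d-\alpha}\,r^{d-\alpha}\,\frac{\mu(E)}{\Lambda(\mu)}.\tag{6}$$

(ii) *For every set $S\subset\mathbb R^d$ and every open set $A$,*

$$\liminf_{r\downarrow0}\frac{\nu^d(S_{\oplus r}\cap A)}{b_{d-\alpha}r^{d-\alpha}}\ge\mathcal S^\alpha(S\cap A)\ge\mathcal H^\alpha(S\cap A).\tag{7}$$

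(iii) *If $\alpha$ is not an integer, the lower bounds in* (i) *and* (ii) *may be multiplied by $1+c$, where $c>0$ depends only on $\alpha$ and $d$.*

**Theorem 5 (Characterization).** *Every random closed set $\Theta$ in $\mathbb R^d$ satisfies*

$$\liminf_{r\downarrow0}\mu^{\oplus r}(A)\ge\mathbb E[\mathcal H^\alpha(\Theta\cap A)]\qquad\text{for all open }A.\tag{8}$$

*If $\mathbb E[\mu_\Theta]$ is a Radon measure, the following are equivalent.*

(a) *$\mu^{\oplus r}(A)\to\mathbb E[\mu_\Theta](A)$ for every bounded Borel set $A$ with $\mathbb E[\mu_\Theta](\partial A)=0$.*

(b) *For every $\varepsilon\in(0,1)$ and every compact $W$,*

$$\int_W\mathbb P\big(x\in(\Theta^{\varepsilon,r})_{\oplus r}\big)\,\mathrm dx=o(r^{d-\alpha})\qquad\text{as }r\downarrow0.$$

*They imply the following property, and under the density condition they are equivalent to it.*

(c) *$\Theta$ is* flat in mean*: $\mathbb E[\mathcal H^\alpha(\Theta^{\varepsilon,r}\cap W)]\to0$ as $r\downarrow0$, for every $\varepsilon\in(0,1)$ and every compact $W$.*

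*In particular, if* (a) *holds and $\mathbb E[\mu_\Theta]\ne0$, then $\alpha$ is an integer.*

**Remark 6.** For integer $\alpha$, discs in an $\alpha$-plane show that the constants in (6) and (7) are optimal. By (4) and dominated convergence, rectifiable random sets are flat in mean, so Theorem 5 contains Theorem 3. Property (c) alone does not imply (a), since a countable compact set may have infinite Minkowski content.

The integrality of $\alpha$ is an analogue of Marstrand's theorem on densities [14]. In view of Preiss's theorem [16], one might expect (a) to force rectifiability as well. Example 3 shows that it does not.

### 3.1. Proof of the main result

Let $\mu\in\mathcal A$ be nonzero. Put $\kappa:=k/2$, $q:=q_\mu$ and $\ell:=-\log q\ge0$. Gradients and Laplacians refer to the variable $y$. The function $(2\pi t)^{-\kappa}q$ is annihilated by $\partial_t-\frac12\Delta$, so

$$\partial_t\ell-\tfrac12\Delta\ell=-\tfrac12|\nabla\ell|^2-\frac\kappa t.\tag{9}$$

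We measure the deviation of $\mu$ from a plane by

$$D:=\ell-\frac t2|\nabla\ell|^2.$$

Let $\sigma_{t,y}$ be the probability measure proportional to $e^{-|x-y|^2/(2t)}\mu(\mathrm dx)$, and let $m=m(t,y)$ be its barycenter.

**Lemma 7.** *With $Z(x):=\langle x-m,m-y\rangle/t$, we have*

$$D(t,y)=\ell(t,m)+\log\int e^{Z}\,\mathrm d\sigma_{t,y},\tag{10}$$

*and both terms on the right are nonnegative. If $D=0$ on $[1,2]\times B_1$, then $\alpha$ is an integer and $\mu=\mu_H$ for an affine $\alpha$-plane $H$.*

**Proof.** Differentiation gives $\nabla\ell=(y-m)/t$. From

$$|x-y|^2-|x-m|^2=|m-y|^2+2\langle x-m,m-y\rangle$$

we get

$$\frac{q(t,m)}{q(t,y)}=e^{|m-y|^2/(2t)}\int e^Z\,\mathrm d\sigma_{t,y},$$

which is (10). The first term in (10) is nonnegative because $\mu\in\mathcal A$. The second is nonnegative by Jensen's inequality, since $\int Z\,\mathrm d\sigma_{t,y}=0$.

Suppose that $D=0$ on $[1,2]\times B_1$. As $D$ is real analytic in $y$, it vanishes on $[1,2]\times\mathbb R^d$. Let $H$ be the affine hull of the support of $\mu$, and let $n:=\dim H$. Equality in Jensen's inequality forces the affine function $Z$ to vanish $\mu$-a.e., hence on $H$. For $y\in H$, the equation $Z(y)=0$ gives $m=y$, and then (10) gives $q(t,y)=1$.

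Thus, if $T_t$ denotes the heat semigroup of $H$,

$$T_t\mu\equiv(2\pi t)^{(\alpha-n)/2}\quad\text{on }H,\qquad1\le t\le2.$$

Since $T_2\mu=T_1T_1\mu$ and $T_1$ preserves constants, $n=\alpha$. Consequently $T_1(\mu-\mu_H)=0$. Taking Fourier transforms of tempered distributions on $H$, we obtain $\mu=\mu_H$. □

We next introduce the profile of the flat case. For $s,a>0$ and $\ell\ge0$, let

$$P_s(a):=\frac1{\Gamma(s)}\int_0^av^{s-1}e^{-v}\,\mathrm dv,\qquad g_s(a):=\frac{a^se^{-a}}{\Gamma(s+1)},\qquad p_j(\ell):=e^{-\ell}\frac{\ell^j}{j!},$$

and define

$$\Psi(a,\ell):=\sum_{j\ge0}p_j(\ell)P_{\kappa+j}(a),\qquad w(a,\ell):=\sum_{j\ge0}p_j(\ell)g_{\kappa+j+1}(a)>0.$$

Thus $\Psi(\cdot,\ell)$ is the distribution function of a Poisson mixture $\xi$ of gamma variables; $2\xi$ is noncentral chi-square with $k$ degrees of freedom. Conditioning on the Poisson index gives

$$\mathbb E\xi=\kappa+\ell,\qquad\operatorname{Var}\xi=\kappa+2\ell,\qquad\mathbb Ee^{-\xi}=2^{-\kappa}e^{-\ell/2}.\tag{11}$$

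With $p_{-1}:=0$, we have

$$P_s-P_{s+1}=g_s,\qquad aP_s'=sg_s,\qquad p_j'=p_{j-1}-p_j,\qquad jp_j=\ell p_{j-1}.$$

Termwise differentiation therefore yields $\Psi_\ell=-\sum_jp_jg_{\kappa+j}$ and

$$\Psi_{\ell\ell}+\Psi_\ell=-w,\qquad a\Psi_a=\sum_j(\kappa+j)p_jg_{\kappa+j}=-\kappa\Psi_\ell+\ell w.\tag{12}$$

The following identity is the central step of the paper.

**Proposition 8 (Tube formula).** *Let $\mu\in\mathcal A$ be nonzero, with compact support $S$. For every $r>0$,*

$$\nu^d(S_{\oplus r})=b_kr^k\|\mu\|+\int_0^\infty\!\!\int_{\mathbb R^d}w\Big(\frac{r^2}{2t},\ell(t,y)\Big)D(t,y)\,\mathrm dy\,\frac{\mathrm dt}t.\tag{13}$$

*In particular, the excess $\operatorname{ex}_r(\mu):=M_r(S)-\|\mu\|$ is nonnegative.*

**Proof.** Put $a:=r^2/(2t)$ and $u(t,y):=\Psi(a,\ell(t,y))\in[0,1]$. By (9) and (12),

$$\begin{aligned}\partial_tu-\tfrac12\Delta u&=-\frac1t(a\Psi_a+\kappa\Psi_\ell)-\tfrac12(\Psi_\ell+\Psi_{\ell\ell})|\nabla\ell|^2\\&=-\frac{\ell w}t+\frac w2|\nabla\ell|^2=-\frac{wD}t.\end{aligned}\tag{14}$$

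We integrate this equation and compute the limits of $U(t):=\int u(t,y)\,\mathrm dy$ at $0$ and at $\infty$.

*Integration.* Let $\rho=\rho(y):=\operatorname{dist}(y,S)$. Then

$$q(t,y)\le\|\mu\|(2\pi t)^{-\alpha/2}e^{-\rho^2/(2t)}.\tag{15}$$

By (11) and Markov's inequality, $u\le e^aq^{1/2}$. Hence, for $\rho\ge2r$ and $0<t\le T$,

$$u(t,y)\le\|\mu\|^{1/2}(2\pi t)^{-\alpha/4}e^{-\rho^2/(8t)}\le Ce^{-\rho^2/(16T)},$$

with $C$ independent of $t$ and $y$. So the functions $u(t,\cdot)$, $0<t\le T$, have a common integrable majorant.

Multiply (14) by $\chi(y/R)$, where $\chi$ is a smooth, radially nonincreasing cutoff equal to $1$ near the origin, and integrate by parts. The term containing the Laplacian is $O(R^{-2})$. As $wD\ge0$, letting $R\to\infty$ gives

$$U(s)-U(T)=\int_s^T\!\!\int_{\mathbb R^d}wD\,\mathrm dy\,\frac{\mathrm dt}t,\qquad0<s<T.\tag{16}$$

*The limit $t\downarrow0$.* Every ball centered at $y$ with radius larger than $\rho(y)$ has positive $\mu$-measure. Together with (15), this shows that $2t\,\ell(t,y)\to\rho(y)^2$. By (11), $2t\xi\to\rho(y)^2$ in probability. Thus $u(t,y)=\mathbb P(2t\xi\le r^2)$ tends to $1$ if $\rho(y)<r$, and to $0$ if $\rho(y)>r$. The set $\{\rho=r\}$ is Lebesgue null, because $|\nabla\rho|=1$ a.e. outside $S$. By dominated convergence, $u(t,\cdot)\to\mathbf 1_{S_{\oplus r}}$ in $L^1$, and so $U(t)\to\nu^d(S_{\oplus r})$.

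*The limit $t\to\infty$.* We have $P_\kappa(a)\ge e^{-a}a^\kappa/\Gamma(\kappa+1)$ and $P_{\kappa+j}(a)\le a^{\kappa+j}/\Gamma(\kappa+1)$. Since $a^\kappa/\Gamma(\kappa+1)=b_kr^k(2\pi t)^{-\kappa}$, it follows that

$$e^{-a}q\le\frac{(2\pi t)^\kappa}{b_kr^k}\,u\le q^{1-a}.$$

Now $\int q\,\mathrm dy=(2\pi t)^\kappa\|\mu\|$. On the other side, (15), the boundedness of $S$ and the fact that $a\log t\to0$ give

$$\int q^{1-a}\,\mathrm dy\le\big(\|\mu\|(2\pi t)^{-\alpha/2}\big)^{1-a}\int e^{-(1-a)\rho^2/(2t)}\,\mathrm dy=(1+o(1))(2\pi t)^\kappa\|\mu\|.$$

Hence $U(t)\to b_kr^k\|\mu\|$, and (13) follows from (16). □

The excess also controls the mass of the nonflat points.

**Proposition 9 (Stability).** *For every $\varepsilon\in(0,1)$ there is $C_\varepsilon=C(\varepsilon,\alpha,d)>0$ such that, for all compactly supported $\mu\in\mathcal A$ and all $r>0$,*

$$\mu(\{x:\beta_\mu(x,r)\ge\varepsilon\})\le\varepsilon\|\mu\|+C_\varepsilon\operatorname{ex}_r(\mu).\tag{17}$$

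**Proof.** We may assume that $\mu\ne0$ and, by scaling, that $r=1$. For $t\in[1,2]$, the first term of the series defining $w$ is at least a constant multiple of $q$. So (13) gives

$$\int_1^2\!\!\int_{\mathbb R^d}qD\,\mathrm dy\,\mathrm dt\le C(\alpha,d)\operatorname{ex}_1(\mu).$$

Put $N_\mu:=\{x:\beta_\mu(x,1)\ge\varepsilon\}$ and $I(\mu):=\int_1^2\int_{B_1}qD\,\mathrm dy\,\mathrm dt$. It suffices to find $C$ such that

$$\mu(N_\mu\cap B_1)\le5^{-d}\varepsilon\,\mu(B_5)+C\,I(\mu)\qquad\text{for all nonzero }\mu\in\mathcal A.\tag{18}$$

Indeed, (17) then follows by applying (18) to $\mu_{z,1}$ and integrating over $z\in\mathbb R^d$.

Suppose that (18) fails for $\mu_j$ with $C=j$. In particular,

$$I(\mu_j)<\mu_j(B_1)/j.\tag{19}$$

Passing to a subsequence, we have $\mu_j\to\mu\in\mathcal A$. Write $q_j,\ell_j,D_j$ for the functions associated with $\mu_j$. There are two cases.

*Case 1: $q_\mu<1$ on $[1,2]\times B_4$.* This includes the case $\mu=0$. For large $j$, we have $\ell_j\ge c_0$ on this compact set, for some $c_0\in(0,1/4]$. Fix $(t,y)\in[1,2]\times B_1$ and apply (10) to $\mu_j$.

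If $|m|\le4$, then $D_j(t,y)\ge c_0$. If $|m|>4$, then $|m-y|>3$, and for $x\in B_1$,

$$Z(x)\le\frac{2|m-y|-|m-y|^2}t\le-\frac32.$$

The function $e^Z-1-Z$ is then at least $1/2$ on $B_1$, and it is nonnegative everywhere. Since $Z$ has mean zero,

$$D_j(t,y)\ge\log\big(1+\tfrac12\sigma_{t,y}(B_1)\big)\ge\tfrac14\sigma_{t,y}(B_1).$$

In both situations,

$$q_jD_j\ge c_0\,q_j\,\sigma_{t,y}(B_1)\ge c_0(4\pi)^{-\alpha/2}e^{-2}\mu_j(B_1).$$

This contradicts (19).

*Case 2: $q_\mu=1$ at some point of $[1,2]\times B_4$.* Then $\mu\ne0$, and $I(\mu)=\lim I(\mu_j)=0$. By Lemma 7, $\mu=\mu_H$ for an $\alpha$-plane $H$. The formula for $q_{\mu_H}$ shows that $H$ meets $B_4$, so $\liminf\mu_j(B_5)>0$.

On the other hand, for large $j$ the set $N_{\mu_j}\cap B_1$ lies in the compact set $\{x\in B_1:\beta_\mu(x,1)\ge\varepsilon/2\}$, which is disjoint from $H$. Hence $\mu_j(N_{\mu_j}\cap B_1)\to0$. Thus $\mu_j$ satisfies (18) for large $j$, again a contradiction. □

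To pass to Hausdorff measures, we use the classical upper density bound for balls that need not be centered on the set (cf. [8], 2.10.18). We include the short argument.

**Lemma 10.** *Let $\phi$ be $\mathcal H^\alpha$ or $\mathcal S^\alpha$, let $K$ be compact with $\phi(K)<\infty$, and let $\zeta>0$. There are finitely many disjoint compact sets $K_i\subset K$ such that*

$$\phi\Big(K\setminus\bigcup_iK_i\Big)<\zeta\qquad\text{and}\qquad(1+\zeta)^{-1}\phi|_{K_i}\in\mathcal A\quad\text{for each }i.$$

**Proof.** Let $\mu:=\phi|_K$. Call an open ball of radius $\rho$ *heavy* if its $\mu$-measure exceeds $(1+\zeta)b_\alpha\rho^\alpha$. Let $O_\delta$ be the union of the heavy balls of radius at most $\delta$, and let $E:=K\cap\bigcap_{\delta>0}O_\delta$.

Take an open set $O\supset E$ and $\delta>0$. The closures of heavy balls that have radius at most $\delta$ and lie in $O$ form a fine cover of $E$. By Vitali's covering theorem ([7], Section 1.5.1), there is a disjoint sequence $B_{\rho_i}(x_i)$ of them such that

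$$E\subset\bigcup_{i\le J}B_{\rho_i}(x_i)\cup\bigcup_{i>J}B_{5\rho_i}(x_i)\qquad\text{for every }J.$$

Also, $\sum_ib_\alpha\rho_i^\alpha\le\mu(O)/(1+\zeta)$. Let $J\to\infty$, then let $\delta\downarrow0$, and take the infimum over $O$. We get $\mu(E)\le\mathcal S^\alpha(E)\le\mu(E)/(1+\zeta)$, so $\mu(E)=0$.

Choose $\delta$ with $\mu(O_\delta)<\zeta$. By inner regularity, there are finitely many disjoint compact sets $K_i\subset K\setminus O_\delta$, of diameter less than $\delta$, which cover $K$ up to measure less than $\zeta$. No open ball of radius at most $\delta$ that meets $K_i$ is heavy, and one such ball of radius $\delta$ contains $K_i$. Thus $\mu(K_i\cap B_\rho(y))\le(1+\zeta)b_\alpha\rho^\alpha$ for all $y$ and $\rho$, and (3) applies. □

**Proof of Theorem 4.** (i) We may assume that $\Lambda(\mu)=1$. For every compact $K\subset E$, Proposition 8 applied to $\mu|_K$ gives $M_r(E)\ge\mu(K)$. Take the supremum over $K$.

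(ii) A set and its closure have the same enlargements, so we may assume that $S$ is closed. We may also assume that the left side of (7) is finite. Let $K\subset S\cap A$ be compact.

For small $r$, a maximal disjoint family of balls of radius $r$ centered in $K$ has at most $(b_k/b_d)r^{-\alpha}M_r(S;A)$ members, and the doubled balls cover $K$. Hence $\mathcal S^\alpha(K)<\infty$, and Lemma 10 applies with $\phi=\mathcal S^\alpha$. For small $r$, the sets $(K_i)_{\oplus r}$ are disjoint and contained in $A$. By (i),

$$M_r(S;A)\ge\sum_iM_r(K_i)\ge\frac{\mathcal S^\alpha(K)-\zeta}{1+\zeta}.$$

Let $r\downarrow0$, then $\zeta\downarrow0$, and finally let $K$ increase to $S\cap A$.

(iii) If $\alpha$ is not an integer, the left side of (17) equals $\|\mu\|$. Taking $\varepsilon=1/2$ gives $\operatorname{ex}_r(\mu)\ge c\|\mu\|$ with $c=1/(2C_{1/2})$. Use this bound in the two arguments above. □

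**Remark 11 (A Gaussian version).** By (14), $u$ is a bounded subsolution of the heat equation with initial datum $\mathbf 1_{S_{\oplus r}}$. The maximum principle therefore gives, under the hypotheses of Proposition 8,

$$\gamma_{t,y}(S_{\oplus r})\ge\Psi\big(r^2/(2t),-\log q_\mu(t,y)\big),$$

where $\gamma_{t,y}$ is the normal law with mean $y$ and covariance $t\,\mathrm{Id}$. For integer $\alpha$, the right side equals $\gamma_{t,y}(H_{\oplus r})$, where $H$ is any $\alpha$-plane with $q_{\mu_H}(t,y)=q_\mu(t,y)$. So planes are also extremal for the Gaussian measure of enlargements.

### 3.2. Proof of the characterization

For a Radon measure $\mu$ and $\delta\in(0,1)$, consider the closed set of almost flat points

$$G^{\delta,r}=G^{\delta,r}_\mu:=\{z\in\mathbb R^d:\beta_\mu(z,r)\le\delta\}.$$

The next lemma says that every nonflat point adds a definite amount of volume to the enlargement of this set, and that the enlargement itself is not too large.

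**Lemma 12.** (i) *For every $\varepsilon\in(0,1)$ there is $\delta\in(0,1)$ such that, for all $\mu,x,r$ with $\beta_\mu(x,r)\ge\varepsilon$,*

$$B_{\delta r}(x)\cap G^{\delta,r}=\varnothing\qquad\text{and}\qquad\nu^d\big(B_r(x)\setminus(G^{\delta,r})_{\oplus r}\big)\ge\delta r^d.$$

(ii) *For every $L>2$ there is $\delta\in(0,1)$ such that, for all $\mu$, $r$ and Borel sets $A$,*

$$M_r(G^{\delta,r};A)\le\Big(\frac{L+1}{L-2}\Big)^\alpha\mu(A_{\oplus Lr}).$$

**Proof.** If $\alpha$ is not an integer, then $G^{\delta,r}$ is empty and the claims are trivial. Let $\alpha$ be an integer. By scaling, take $r=1$.

Suppose that $\delta_j\to0$ and that the sets $G_j:=G^{\delta_j,1}_{\mu_j}$ all meet a fixed ball. Along a subsequence, $\mu_j\to\mu_H$ for an affine $\alpha$-plane $H$. By continuity of $\beta$, every cluster point of a sequence $z_j\in G_j$ lies in $H$. Fatou's lemma then gives, for every ball $B$,

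$$\limsup_j\nu^d\big((G_j)_{\oplus1}\cap B\big)\le\nu^d(H_{\oplus1}\cap B).\tag{20}$$

(i) Suppose that one of the two conclusions fails at $x=0$ for measures $\mu_j$ and numbers $\delta_j\to0$. Then $G_j$ meets $B_2$ for large $j$, so the preceding paragraph applies. Failure of the first conclusion gives $0\in H$. Failure of the second gives $\nu^d(B_1\setminus H_{\oplus1})=0$ by (20), which again forces $0\in H$. Hence $\beta_{\mu_j}(0,1)\to0$, a contradiction.

(ii) Write $G:=G^{\delta,1}_\mu$. If $\delta$ is small enough, then for every $\mu$,

$$\mu(B_{L-1}(z))\ge b_\alpha(L-2)^\alpha\quad\forall z\in G,$$

$$\nu^d(G_{\oplus1}\cap B_L(x))\le b_kb_\alpha(L+1)^\alpha\quad\forall x\in\mathbb R^d.$$

The first bound follows from lower semicontinuity of the mass of open sets. The second follows from (20), after a translation, because $\nu^d(H_{\oplus1}\cap B_L)\le b_kb_\alpha L^\alpha$. By Fubini's theorem,

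$$b_\alpha(L-2)^\alpha\,\nu^d(G_{\oplus1}\cap A)\le\int_{G_{\oplus1}\cap A}\mu(B_L(y))\,\mathrm dy\le b_kb_\alpha(L+1)^\alpha\mu(A_{\oplus L}).\qquad\square$$

**Proposition 13.** *Let $S$ be closed, with $\mu:=\mu_S$ a Radon measure, and let $A$ be bounded and open. Suppose that $M_{r_j}(S;A)\to\mu(A)$ for some sequence $r_j\downarrow0$. Then, for every $\varepsilon\in(0,1)$ and every compact $W\subset A$,*

$$\mu(S^{\varepsilon,r_j}\cap A)\to0\qquad\text{and}\qquad M_{r_j}(S^{\varepsilon,r_j};W)\to0.$$

**Proof.** Let $\zeta>0$ and $\zeta':=\zeta(1+\mu(A))$. By Lemma 10 and inner regularity, there are finitely many disjoint compact sets $K_i\subset S\cap A$ with $\mu(A\setminus\bigcup_iK_i)<\zeta$ and $\mu_i:=(1+\zeta)^{-1}\mu|_{K_i}\in\mathcal A$. For large $j$, their $r_j$-enlargements are disjoint subsets of $A$. Therefore

$$\sum_i\|\mu_i\|\ge\mu(A)-\zeta',\qquad\limsup_j\sum_i\operatorname{ex}_{r_j}(\mu_i)\le\zeta'.\tag{21}$$

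By the Besicovitch derivation theorem, for $\mu$-a.e. $x\in K_i$,

$$\mu(B_\rho(x)\setminus K_i)=o\big(\mu(B_\rho(x)\cap K_i)\big)=o(\rho^\alpha).$$

Thus $\mathsf d(\mu_{x,r},(1+\zeta)(\mu_i)_{x,r})\to0$ at these points. Take $\zeta$ so small that $\mathsf d((1+\zeta)\sigma,\sigma)\le\varepsilon/3$ for all $\sigma\in\mathcal A$, and let $0<\varepsilon'\le\varepsilon/3$. Then the measure of the set of $x\in K_i\cap S^{\varepsilon,r_j}$ with $\beta_{\mu_i}(x,r_j)<\varepsilon'$ tends to zero. Proposition 9 and (21) give

$$\limsup_j\mu(S^{\varepsilon,r_j}\cap A)\le\zeta+(1+\zeta)\big(\varepsilon'\mu(A)+C_{\varepsilon'}\zeta'\big).$$

Letting $\zeta\downarrow0$ and then $\varepsilon'\downarrow0$ proves the first assertion.

Now take $\delta$ from Lemma 12(i), and put $G_j:=G_\mu^{\delta,r_j}$. The first assertion, with $\delta$ in place of $\varepsilon$, shows that $\mu(A\setminus G_j)\to0$. Applying (6) to $\mu_i$ and $K_i\cap G_j$, we obtain

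$$\liminf_jM_{r_j}(S\cap G_j;A)\ge\sum_i\|\mu_i\|\ge\mu(A)-\zeta'.$$

As $\zeta$ is arbitrary and $M_{r_j}(S;A)\to\mu(A)$, it follows that

$$\nu^d\big((A\cap S_{\oplus r_j})\setminus(G_j)_{\oplus r_j}\big)=o(r_j^k).\tag{22}$$

Choose a maximal disjoint family of balls of radius $r_j$ centered in $S^{\varepsilon,r_j}\cap W_{\oplus r_j}$, and let $N_j$ be their number. For large $j$ they lie in $A\cap S_{\oplus r_j}$. So Lemma 12(i) and (22) give $N_j\delta r_j^d=o(r_j^k)$. The concentric balls of radius $3r_j$ cover $(S^{\varepsilon,r_j})_{\oplus r_j}\cap W$, which proves the second assertion. □

**Proof of Theorem 5.** Inequality (8) follows from (7) and Fatou's lemma. Assume from now on that $\mathbb E[\mu_\Theta]$ is Radon. Note that (b) says that $\mathbb E[M_r(\Theta^{\varepsilon,r};W)]\to0$.

(a) *implies* (b) *and* (c). Given $W$, choose an open ball $A\supset W$ with $\mathbb E[\mu_\Theta](\partial A)=0$. Put $X_r:=M_r(\Theta;A)$ and $X:=\mu_\Theta(A)$. By (7) and dominated convergence, $\mathbb E[(X-X_r)^+]\to0$. By (a), $\mathbb E[X_r]\to\mathbb E[X]$. Hence $X_r\to X$ in $L^1$.

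Every sequence of radii tending to zero thus has a subsequence along which $X_r\to X$ a.s. Along it, $M_r(\Theta^{\varepsilon,r};W)$ and $\mathcal H^\alpha(\Theta^{\varepsilon,r}\cap W)$ tend to zero a.s., by Proposition 13. Both are bounded by $X+|X_r-X|$, so their expectations tend to zero as well.

(b) *implies* (a). Let $A$ be as in (a). The lower bound follows from (8), applied to the interior of $A$. For the upper bound, fix $L>2$ and take $\delta$ from Lemma 12(ii). Since $\Theta\subset G_{\mu_\Theta}^{\delta,r}\cup\Theta^{\delta,r}$,

$$\mu^{\oplus r}(A)\le\Big(\frac{L+1}{L-2}\Big)^\alpha\mathbb E[\mu_\Theta](A_{\oplus Lr})+\mathbb E[M_r(\Theta^{\delta,r};\overline A)].$$

Let $r\downarrow0$ and then $L\to\infty$.

(c) *and the density condition imply* (b). Fix $W$ and $\varepsilon$. Take $\delta$ from Lemma 12(i), take $Y$ and $\eta$ from (5), and let $r<1/2$. Consider a maximal disjoint family of balls of radius $\delta r$ centered in $\Theta^{\varepsilon,r}\cap W_{\oplus r}$. These balls miss $G_{\mu_\Theta}^{\delta,r}$, so they lie in

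$$R_r:=(\Theta^{\delta,r}\cap W_{\oplus1})\cup(\Theta_{\oplus r}\setminus\Theta).$$

By (5), their number is at most $Y\eta(R_r)(\delta r)^{-\alpha}$. The concentric balls of radius $3r$ cover $(\Theta^{\varepsilon,r})_{\oplus r}\cap W$. Hence

$$M_r(\Theta^{\varepsilon,r};W)\le\frac{3^db_d}{b_k\delta^\alpha}\,Y\,\eta(R_r).\tag{23}$$

By (c), every sequence of radii tending to zero has a subsequence along which $\mathcal H^\alpha(\Theta^{\delta,r}\cap W_{\oplus1})\to0$ a.s. Along it, $\eta(R_r)\to0$ a.s., because $\eta$ is finite, $\eta|_\Theta\ll\mu_\Theta$, and $\Theta$ is closed. The left side of (23) therefore tends to zero a.s., and it is dominated by a multiple of $Y$. This proves (b). No measurable choice of $\eta$ is needed.

Finally, if $\alpha$ is not an integer, then $\Theta^{\varepsilon,r}=\Theta$, and (c) forces $\mathbb E[\mu_\Theta]=0$. □

## 4. Applications

The first two examples concern the estimation of mean densities. The third shows that the class of sets identified in Theorem 5 goes beyond the rectifiable ones.

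***Example 1 (Stationary sets and the sign of the bias).*** Let $\Theta$ be any stationary random closed set, and let $L_\Theta:=\mathbb E[\mathcal H^\alpha(\Theta\cap(0,1)^d)]$. Then (8) reads

$$\liminf_{r\downarrow0}\frac{\mathbb P(\Theta\cap B_r\ne\varnothing)}{b_{d-\alpha}r^{d-\alpha}}\ge L_\Theta.$$

If $L_\Theta<\infty$, the quotient converges to $L_\Theta$ exactly when (b) holds. If $\alpha$ is not an integer, its lower limit is at least $(1+c)L_\Theta$, by Theorem 4(iii).

Without stationarity, consider the estimator based on the empirical capacity functional [1, 4, 18],

$$\widehat\lambda(x):=\frac{\#\{i\le N:\Theta_i\cap B_r(x)\ne\varnothing\}}{N\,b_{d-\alpha}r^{d-\alpha}},$$

where $\Theta_1,\dots,\Theta_N$ are copies of $\Theta$. We have $\mathbb E\int_A\widehat\lambda\,\mathrm dx=\mu^{\oplus r}(A)$. Thus, on open windows of finite expected measure, the asymptotic bias of $\int_A\widehat\lambda\,\mathrm dx$ is never negative, whatever the regularity of $\Theta$.

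***Example 2 (Bounds at a fixed resolution).*** Suppose that $\Lambda(\mu_\Theta)\le\theta$ a.s., for a constant $\theta$. Applying (6) to $\Theta\cap A$ gives

$$\mathbb E[\mu_\Theta](A)\le\theta\,\mu^{\oplus r}(A_{\oplus r})\qquad\text{for every Borel set }A\text{ and every }r>0.$$

For instance, let $\Theta$ be a properly embedded minimal submanifold without boundary, of dimension $\alpha$ and with density at infinity at most $\theta$. The monotonicity formula gives the hypothesis of (3), so the bound applies. For integer $\theta$, a union of $\theta$ nearly coincident parallel planes, observed in a large window, shows that the factor $\theta$ cannot be lowered.

***Example 3 (A purely unrectifiable set for which the approximation holds).*** Let $\alpha=n$ be an integer with $1\le n<d$. We use a staircase construction of a classical type (cf. [6]). Define

$$l_1:=1,\qquad h_j:=l_j/j,\qquad l_{j+1}:=h_j/4,\qquad\tau_j:=\sum_{i>j}h_i.$$

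Then $\tau_j\le2h_{j+1}\le h_j/4$. Let $e_j(s)\in\{0,1\}$ be the parity of $\lfloor s/l_j\rfloor$, and set

$$f:=\sum_{j\ge1}h_je_j,\qquad F(z):=(z,f(z_1),0,\dots,0)\in\mathbb R^d,\quad z\in[0,1)^n.$$

Let $S$ be the closure of the image of $F$, and let $\mu$ be the image of Lebesgue measure under $F$. The grids of half-open cubes of side $l_j$ are nested. On each such cube $Q$, the function $f(z_1)$ oscillates by at most $\tau_j$.

*The measure $\mu$ equals $\mu_S$.* Projection onto $\mathbb R^n$ gives $\mu\le\mu_S$. For the converse, cover $[0,1]^n$ by finitely many sets $U_i$ with $\sum_ib_n(\operatorname{diam}U_i/2)^n\le1+\zeta$. Rescale this covering to each cube of side $l_j$, and thicken it vertically by $\tau_j=o(l_j)$. This produces coverings of $S$ which show that $\mathcal H^n(S)\le1+\zeta$. Hence $\mathcal H^n(S)=1$ and $\mu_S=\mu$.

*The density condition holds.* For small $r$, choose $j$ such that $l_{j+1}/\sqrt{j+1}<r\le l_j/\sqrt j$. Then

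$$r/l_j\le j^{-1/2},\qquad\tau_j/r\le2j^{-1/2}.\tag{24}$$

Each $x\in S$ belongs to the closure of $F(Q)$ for some cube $Q$ of side $l_j$. By (24), the ball $B_r(x)$ contains $F(z)$ for all $z\in Q$ within distance $r/2$ of the projection of $x$. So $\mu(B_r(x))\ge4^{-n}b_nr^n$ for all small $r$, uniformly in $x$. Thus (5) holds with $\eta=\mu$ and a constant $Y$.

*The set $S$ satisfies* (c). With $r$ and $j$ as above, discard the points $z$ within distance $j^{1/4}r$ of the boundary of their cube. By (24), they have measure at most $2nj^{-1/4}$. For the remaining $z$, the blow-up $\mu_{F(z),r}$ is obtained, over the disc of radius $j^{1/4}$, from Lebesgue measure on $\mathbb R^n$ by vertical displacements of size at most $2j^{-1/2}$. So $\beta_\mu(F(z),r)\to0$ uniformly on these points.

*The set $S$ is purely unrectifiable.* The sets

$$E_j:=\{s\in[0,1):s-l_j\lfloor s/l_j\rfloor<l_{j+1}\}$$

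are independent under Lebesgue measure, and $E_j$ has measure $1/(4j)$. By the Borel–Cantelli lemma, for a.e. $z$ we have $z_1\in E_j$ for infinitely many $j$.

For such a $j$, put $p:=l_j\lfloor z_1/l_j\rfloor$ and $r:=h_j/2=2l_{j+1}$. Let $i\le j$ be the least index with $p\in l_i\mathbb Z$. If $s\in[p-l_j,p)\cap[0,1)$, then $i$ is the first index at which $e_i(s)\ne e_i(z_1)$. Therefore

$$|f(s)-f(z_1)|\ge h_i-\tau_i\ge\tfrac34h_j>r.$$

So $F(z')\in B_r(F(z))$ implies both $|z'-z|\le r$ and $z_1'\ge p\ge z_1-r/2$. It follows that $\mu(B_r(F(z)))\le\theta_nb_nr^n$ for a constant $\theta_n<1$. Hence the lower $n$-density of $S$ is less than $1$ almost everywhere. A rectifiable set of finite measure has density $1$ almost everywhere ([8], 3.2.19), so $S$ has no rectifiable subset of positive measure.

Theorem 5, applied to the constant random set $S$, now shows that the Minkowski content of $S$ exists and equals $\mathcal H^n(S)=1$. Likewise, let $X$ be a random vector with density $f_X$. Then $\Theta:=X+S$ is purely unrectifiable and has mean density $f_X*\mu$. It satisfies (c) and the density condition, so

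$$\lim_{r\downarrow0}\int_A\frac{\mathbb P(x\in\Theta_{\oplus r})}{b_{d-n}r^{d-n}}\,\mathrm dx=\int_A(f_X*\mu)(x)\,\mathrm dx$$

for every bounded Borel set $A$ with $\nu^d(\partial A)=0$.
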